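# Coded Caching with Private Demands over Many Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demand-private coded caching schemes protect a single delivery, whereas a deployed cache serves many. Gholami, Wan, Sun, Ji and Caire raised this problem and proposed to keep the caches private as well. That condition does not guarantee privacy even for two deliveries, so we study the multi-round problem directly. There are $N$ files and $K$ users with caches of $M$ files, and the users may update their caches from the broadcast. For every number of rounds, we determine the optimal load among all codes, linear or not, to within an additive gap of $K+1$. A load of $K$ suffices for $M$ rounds. From $2M$ rounds on, the optimal load is $N/(2M+1)$ up to this gap (for integer $2M$), and one scheme attains it forever with $2M+1$ packets per file. The result is asymptotically exact when $K(M+1)=o(N)$. As $K\to\infty$, the optimal load converges to that of non-private coded caching. For all parameters we determine it within a constant factor. We also relate caches that are never updated to classical coded caching with memory and load exchanged. Finally, we find the exact first-order cost of using too little memory or load $R$: the minimum leakage per request is $(1-\sqrt{2MR/N}+o(1))\log(N/R)$ bits.

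## I. Introduction

In coded caching [1], a server with $N$ files serves $K$ users over a shared link. Each user stores $M$ files' worth of data before the demands are known. For $M=\tau N/K$ with integer $\tau$, the scheme of Maddah-Ali and Niesen (MAN) has load $(K-\tau)/(\tau+1)$. The optimal load under arbitrary coding is known within a factor of about two [2].

### A. Demand private coded caching

A user of the MAN scheme must know the other users' demands in order to decode. Wan and Caire [3] formulated the problem of hiding them. The two main solutions use virtual users [3], [4] and privacy keys [5]. These works, like recent refinements [6], [7], treat one delivery.

Gholami et al. [8] pointed out that most such schemes disclose the secret part of the cache, so privacy is lost when the cache is used again. They asked for schemes that hide both demands and caches, and built them from two-server private information retrieval (PIR). Their general construction multiplies the MAN load by about $\sqrt N$ and its subpacketization by about $\sqrt N^{\sqrt N}$. Their privacy constraint still concerns one delivery. Yan and Tuninetti [9] describe a way to update keys between deliveries, and note that it does not give perfect privacy.

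The question that motivated [8] has thus remained open: what load keeps all demands private for as long as the system runs?

### B. Brief review of single-server PIR with a stored hint

For one user, a close relative of this question is PIR with client preprocessing. The client stores hints, spends them on queries, and rebuilds them by streaming the database [10], [11]. Ishai, Shi and Wichs [12] gave information-theoretic schemes and a nearly matching lower bound, by which storage times bandwidth must be of the order of the database size. Further bounds of this type appear in [13]. In the online model of [14], downloaded data instead accumulate as side information.

For one user, the order of growth $N/M$ is therefore known, and so is the idea of rebuilding hints from a stream. Those bounds hold up to unspecified factors. We obtain the capacity, including its dependence on the number of rounds and on the permitted leakage, and we treat any number of users.

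### C. Contributions

- We determine the optimal load for $T$ rounds to within $K+1$, for all $N,K,M,T$ and all codes (Theorem 1).
- We give a construction, staggered refresh, that turns schemes with a finite lifetime into schemes that run forever (Theorem 3). It attains the bound of Theorem 1, and it multiplies the subpacketization by only $2M+1$.
- We show that privacy over any number of rounds costs nothing as $K\to\infty$, and we find the optimal load within a constant factor for all parameters (Theorem 4).
- We relate caches that are never updated to classical coded caching with $T$ users. It follows that updates strictly reduce the load (Theorem 5).
- We determine the first-order tradeoff among memory, load and leakage (Theorem 6).

We do not find the exact constant when $K$ is comparable to or larger than $N/M$. By Theorem 4, doing so for large $K$ would solve the non-private problem with many users, which remains open.

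### D. Paper organization

Section II gives the model. Section III presents the results on perfect privacy, and Section IV treats imperfect privacy. Section V concludes. The longer proofs are in the appendices.

### E. Notation convention

We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$. Superscripts index rounds, and $X^{[t]}=(X^1,\dots,X^t)$. The library is $W=(W_1,\dots,W_N)$. For $\mathbf p\in\mathbb F_2^N$, we write $\mathbf p\cdot W$ for the bitwise sum $\sum_n p_nW_n$, and $\mathbf e_n$ is the $n$-th unit vector. Logarithms are to base 2.

## II. System Model

### A. Problem formulation

The files are independent and uniform on $\{0,1\}^F$. There are $K\ge2$ users and $T\in\{1,2,\dots\}\cup\{\infty\}$ rounds. In round $t$, user $k$ learns its demand $d_k^t$ and passes it privately to the server. The demands are i.i.d. uniform on $[N]$ and independent of $W$.

Before the first round, and again in every round, each user may share new random *metadata* with the server. The server may also have metadata of its own. Each draw takes finitely many values, and the metadata are independent of the files and the demands.

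*Placement phase.* User $k$ stores a string $Z_k^0$ of $\lfloor MF\rfloor$ bits, computed from $W$ and the initial metadata.

*Delivery phase.* In round $t$ the server broadcasts a header $Q^t$, computed from the metadata and demands so far, and a payload
$$X^t=\psi_t(Q^{[t]},W)$$
of $\lfloor RF\rfloor$ bits. The header describes the composition of the payload. As in [8], headers and metadata are not counted in $R$ or $M$. In our schemes, the amount of either that is needed at any one time does not grow with $F$ or $t$.

*Decoding and update.* Let $S_k^t$ consist of $Q^{[t]}$ and of user $k$'s own metadata and demands up to round $t$. From $(Z_k^{t-1},X^t,S_k^t)$, user $k$ recovers $W_{d_k^t}$ without error and computes a new cache $Z_k^t$ of $\lfloor MF\rfloor$ bits. Updating from the broadcast is standard in online caching [15]. The caches are *static* if $Z_k^t=Z_k^0$ for all $t$.

*Privacy.* For every $k$ and every finite $t\le T$,
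$$I\big((d_j^{[t]})_{j\ne k}\,;\ Z_k^0,X^{[t]},S_k^t\big)=0. \tag{1}$$

*Objective.* The optimal load $R_T^\star(M)$ is the infimum of $R$ over all $F$ and all such schemes. We write $R^{\rm np}_K(M)$ for the optimal zero-error load of classical one-round, non-private caching with $K$ users. It is nondecreasing in $K$, and we denote its limit by $R^{\rm np}_\infty(M)$.

Our schemes have a special form.

**Definition 1 (Query form).** A scheme is in *query form* if:

1. the users' metadata are independent, and $Z_k^0$ depends only on $W$ and the metadata of user $k$;
2. $Q^t=(Q_1^t,\dots,Q_K^t)$, where user $k$ computes $Q_k^t$ from its own metadata and demands;
3. $Q_k^{[t]}$ is independent of $d_k^{[t]}$ for all $k$ and $t$.

In such a scheme, the demands of any set of users are independent of the library, the headers, and the metadata and demands of the remaining users. Hence (1) holds, even against colluding users who know the library. Memory sharing with independent metadata preserves query form.

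### B. Why private caches are not enough

The virtual users scheme hides both demands and caches in one round [8, Theorem 3]. User $k$ holds a secret uniform index $u_k$, and the header contains $u_k-d_k \bmod N$. If the same cache is used twice, the headers reveal $d_k^1-d_k^2\bmod N$. The general PIR construction in [8, Theorem 6] uses a query of the same form and has the same defect.

Private caches are also unnecessary. The scheme of Corollary 2 below lets an observer narrow down every key once it has been used, yet it satisfies (1) forever.

## III. Main Results

Define
$$\rho_T(M)=\max\Big\{0,\ \max_{1\le s\le T}\frac{2(s-M)}{s(s+1)}\Big\}, \tag{2}$$
where $s$ ranges over the integers. This convex, piecewise linear function joins the points
$$\Big(\frac{P-1}{2},\frac1P\Big),\qquad 1\le P\le T.$$
For finite $T$ it then continues to $(T,0)$ and is zero afterwards.

**Theorem 1 (Optimal load).** *For all $N,K,T$ and $M\in[0,N]$,*
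$$N\rho_T(M)-1\ \le\ R_T^\star(M)\ \le\ N\rho_T(M)+K .$$

The lower bound is proved in Section III-A and the upper bound in Section III-B.

**Corollary 1.** *If $2M$ is an integer and $2M\le T\le\infty$, then*
$$\frac{N}{2M+1}-1\le R_T^\star(M)\le\frac N{2M+1}+K .$$
*In particular, $R_T^\star(M)=(1+o(1))\,N/(2M+1)$ whenever $K(M+1)=o(N)$.*

**Remark 1.** The whole cost of long-term privacy arises between rounds $M$ and $2M$. Take $N=10^6$, $K=10$ and $M=1000$. A load of $10$ suffices for $1000$ rounds. For $2000$ rounds, and equally for infinitely many, the optimal load lies between $498$ and $510$.

### A. Converse bound

For $s\in[N]$, let
$$c_s=\sum_{j=0}^{s-1}\frac{s-j}{N-j}\ \le\ \frac{s(s+1)}{2(N-s+1)} .$$

**Theorem 2.** *Let $(M,R)$ be achievable over $T$ rounds, with $M\le N$, and let $s\in[N]$.*

1. *If $s\le T$, then $M+c_sR\ge s$.*
2. *If $s\le K$, then $R+c_sM\ge s$.*
3. *If $T\ge 2M+1$, then $R\ge\dfrac{N-M}{2M+1}$.*
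4. *For every $T$, $R\ge\min\Big\{\dfrac{K-1}2,\dfrac{N-M}{2M+1}\Big\}$.*

The proof is in Appendix A. Part 2 does not use privacy, and bounds of its type are known [2], [16]. Part 1 applies the same chain of inequalities with the roles exchanged. Privacy makes the successive broadcasts independent of a user's demands, so they act as a placement. The user's initial cache then acts as a delivery. A related use of privacy for one round appears in [5].

*Proof of the lower bound in Theorem 1.* Assume $\rho=\rho_T(M)>0$. Choose $s\le T$ such that $M$ lies on the $s$-th linear piece of $\rho_T$. Then $\rho=2(s-M)/(s(s+1))$ and $M\ge(s-1)/2$, so $\rho\le1/s$. If $s>N$, then $N\rho<1$ and there is nothing to prove. Otherwise, part 1 gives
$$R\ge\frac{s-M}{c_s}\ge(N-s+1)\rho\ge N\rho-1. \qquad\blacksquare$$

### B. New construction: staggered refresh

A scheme with a finite lifetime needs less memory as it uses up its keys. We run several copies whose lifetimes are out of phase, so that only the average memory counts.

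**Theorem 3 (From finitely many rounds to infinitely many).** *Let $P\ge1$ and $m_0=0$. Suppose that for each $j\in[P-1]$ there is a $j$-round scheme in query form, with load at most $R_0$, whose caches hold at most $m_i$ files when $i$ rounds remain. Then the pair*
$$(M,R)=\Big(\frac1P\sum_{i=0}^{P-1}m_i,\ \ \frac NP+\Big(1-\frac1P\Big)R_0\Big)$$
*is achievable in query form for $T=\infty$.*

*Proof.* Cut every file into $P$ equal slices, whose length is a common multiple of the file sizes of the given schemes. The $g$-th slices of all files form library $g$.

In each round $t\equiv g\pmod P$, the server broadcasts library $g$ uncoded. Every user reads off slice $g$ of its demanded file. It also draws fresh metadata and computes its placement for a new copy of the $(P-1)$-round scheme on library $g$. This is possible by item 1 of Definition 1. The new copy serves slice $g$ during the next $P-1$ rounds. At the start, library $g$ is served in rounds $1,\dots,g-1$ by the $(g-1)$-round scheme, which is empty for $g=1$.

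Between any two rounds, and before the first, the $P$ libraries have $0,1,\dots,P-1$ rounds remaining, each value occurring once. This gives the stated memory. In each round one library is sent in full, and each of the others costs at most $R_0/P$. This gives the stated load.

Different copies use independent metadata. Given a user's demands, its queries in different copies are therefore independent, with laws that do not depend on those demands. So the scheme is in query form. ∎

We apply this to the privacy key scheme of [5], which is based on [17], using one key per round. Fix $\tau\in[0:K-1]$. Split each file into equal subfiles $W_{n,\mathcal T}$, indexed by the sets $\mathcal T\subseteq[K]$ with $|\mathcal T|=\tau$. Let $W_{\mathcal T}=(W_{n,\mathcal T})_{n\in[N]}$.

*Placement.* User $k$ stores $W_{\mathcal T}$ for all $\mathcal T\ni k$. For each round $t$ it draws an independent uniform vector $\mathbf p_k^t\in\mathbb F_2^N$, and stores the keys $\mathbf p_k^t\cdot W_{\mathcal T}$ for all $\mathcal T\not\ni k$.

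*Delivery.* The query is $\mathbf q_k^t=\mathbf p_k^t+\mathbf e_{d_k^t}$. For every $\mathcal S\subseteq[K]$ with $|\mathcal S|=\tau+1$, the server sends
$$\sum_{k\in\mathcal S}\mathbf q_k^t\cdot W_{\mathcal S\setminus\{k\}} .$$
User $k\in\mathcal S$ cancels the other terms, adds its key, and obtains $W_{d_k^t,\mathcal S\setminus\{k\}}$. It then discards the used keys.

The queries are i.i.d. uniform for every demand sequence, so this scheme is in query form. It has
$$m_i\le\frac{\tau N}K+i\Big(1-\frac\tau K\Big),\qquad R_0=\frac{K-\tau}{\tau+1}. \tag{3}$$

**Corollary 2.** *For every $P\ge1$ and $\tau\in[0:K-1]$, the pair*
$$\Big(\frac{\tau N}K+\Big(1-\frac\tau K\Big)\frac{P-1}2,\ \ \frac NP+\Big(1-\frac1P\Big)\frac{K-\tau}{\tau+1}\Big)$$
*is achievable for $T=\infty$ with subpacketization $P\binom K\tau$.*

*Proof of the upper bound in Theorem 1.* Take $\tau=0$. Corollary 2 achieves $((P-1)/2,\ N/P+K)$ for every $P$. For finite $T$, the scheme in (3) alone achieves $(T,K)$. Memory sharing among these points gives $N\rho_T(M)+K$. ∎

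**Example 1 ($M=1/2$).** Cut each file into two halves. In odd rounds, the server broadcasts all first halves, and each user stores one secret random combination of them. In the same round, each user obtains the second half of its file by spending the key it stored one round earlier. Even rounds exchange the roles of the halves. The load is $(N+K)/2$, and Theorem 2 with $s=1$ shows that $N/2$ is necessary.

**Remark 2 (Subpacketization).** Take $P=\lfloor M\rfloor+1$ and $\tau=\lfloor KM/(2N)\rfloor$ in Corollary 2. The memory is at most $M$ and the load is at most $3N/M$. By Theorem 2, this is order optimal for $T=\infty$, $1\le M\le N/2$ and every $K$. The subpacketization is that of a non-private MAN scheme, multiplied by $\lfloor M\rfloor+1$.

For comparison, with memory of order $\sqrt N$, the general construction of [8] has load of order $K\sqrt N$ and about $\sqrt N^{\sqrt N}$ packets per file. At $M=\sqrt N$, Corollary 2 has load about $\sqrt N/2+K$ and about $2\sqrt N$ packets. The two schemes meet different constraints: one hides the caches in one round, and the other hides the demands in all rounds.

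### C. Many users

**Theorem 4.** *For all $N,K,T$ and $M\in[0,N]$,*
$$R_K^{\rm np}(M)\le R_T^\star(M)\le R^{\rm np}_\infty(M)\le\frac{N-M}{\max\{1,M\}} . \tag{4}$$
*Consequently:*

1. *$R_T^\star(M)\to R^{\rm np}_\infty(M)$ as $K\to\infty$, for every $T$.*
2. *If $T\ge2M+1$, the last expression in (4) is within a factor $\min\{2M+1,\,2+1/M\}$ of $R^\star_T(M)$, for every $K$.*
3. *For all parameters, $\min\Big\{N\rho_T(M)+K,\ \dfrac{N-M}{\max\{1,M\}}\Big\}$ is within a factor 7 of $R_T^\star(M)$.*

The proof is in Appendix B. It combines Theorem 3 with a multi-round version of the virtual users of [3], [4].

### D. Static caches

A classical caching scheme was turned into a PIR scheme in [8] by treating a cache and a broadcast as the answers of two servers. With static caches and many rounds, a similar exchange works in both directions.

**Theorem 5.** *Let $T$ be finite.*

1. *If $(M,R)$ is achievable over $T$ rounds with static caches, then $R_T^{\rm np}(R)\le M$. That is, classical caching with $T$ users achieves load $M$ with memory $R$.*
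2. *For $\tau\in[0:T]$, the pair $\Big(\dfrac{T-\tau}{\tau+1},\ \dfrac{\tau N}T+K\Big)$ is achievable with static caches.*

The proof is in Appendix C.

**Remark 3 (Updates strictly help).** For at most five users, the MAN tradeoff is optimal among all codes, up to a gap that vanishes as $N\to\infty$ [2, Theorem 3]. Hence Theorem 5 determines the limit of $R/N$ for static caches when $T\le5$ and $K$ is fixed.

Take $T=4$ and $M=1/2$. The four-user MAN tradeoff joins $(N/2,\,2/3)$ and $(3N/4,\,1/4)$, so it reaches load $1/2$ at memory $3N/5$. Static caches therefore need load $(3/5-o(1))N$. Example 1 achieves $(1/2+o(1))N$ forever.

## IV. Coded Caching with Imperfectly Private Demands

For few users, Theorem 1 places the threshold for long-term privacy at $2MR\approx N$. We now show how much must leak below it. Let $T=\infty$, drop (1), and define the leakage per request as
$$\lambda=\max_{k\ne j}\ \limsup_{t\to\infty}\frac1t\,I\big(d_k^{[t]};\,Z_j^0,X^{[t]},S_j^t\big).$$
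Let $\lambda^\star(M,R)$ be its infimum over all schemes with memory $M$ and load $R$.

Without any cache, the server can hide each demand in a group of about $R/K$ files by sending the whole group. For fixed $K$, this leaks about $\log(N/R)$ bits per request. The next theorem gives the fraction of this leakage that a cache can remove.

**Theorem 6 (Memory, load and leakage).**

1. *For every integer $s\ge1$ and every $\gamma\in(0,1]$ with $0<R\le\gamma N$,*
$$\lambda^\star(M,R)\ \ge\ \Big(1-\gamma-\frac Ms-\frac{(s-1)(R+1)}{2N}\Big)\log\frac{\gamma N}R-1 .$$
2. *Fix $K$. If $R\to\infty$, $N/R\to\infty$ and $2MR/N\to\theta\in[0,\infty)$, then*
$$\frac{\lambda^\star(M,R)}{\log(N/R)}\ \longrightarrow\ \max\{0,\ 1-\sqrt\theta\}.$$

The proof is in Appendix D. In this regime, if $MR=o(N)$, no code is better to first order than having no cache at all. At a quarter of the memory needed for perfect privacy, half of the leakage remains.

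## V. Conclusion

We studied demand privacy in coded caching over any number of deliveries. When $K(M+1)=o(N)$, the optimal long-term load is asymptotically $N/(2M+1)$ at integer $2M$, and one-time keys refreshed on a staggered schedule attain it. For fixed $K$, the leakage below this threshold follows a square-root law. With very many users, the optimal load is the non-private one. The exact load for $K$ of order $N/M$ remains open, as does the exact additive term in Theorem 1.

## Appendix A. Proof of Theorem 2: Converse Bound

In the appendices, entropies involving files are divided by $F$. Put $h_t=\sum_{j=0}^{t-1}1/(N-j)$ and $c_0=0$. Then
$$c_t-c_{t-1}=h_t,\qquad c_t=t-(N-t)h_t .$$
The second identity gives
$$(N-t+1)c_t=(N-t)c_{t-1}+t. \tag{5}$$

**Lemma 1.** *Let $s\le N$, and let $B_1,\dots,B_s$ be functions of $W$ with $H(B_t)\le b$. Suppose that for every sequence of distinct indices $i_1,\dots,i_s$ there is a function $A$ of $W$, with $H(A)\le a$, such that each $W_{i_t}$ is determined by $(A,B_1,\dots,B_t)$. Then $a+c_sb\ge s$.*

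*Proof.* Choose the indices greedily. Given $i_1,\dots,i_{t-1}$, put
$$U_t=(B_1,\dots,B_t,W_{i_1},\dots,W_{i_{t-1}}).$$
Let $i_t$ maximize $H(W_i\mid U_t)$ among the unused indices, and call the maximum $\eta_t$. Write $E_t=\eta_1+\dots+\eta_t$.

The chain rule in the order $B_1,W_{i_1},B_2,W_{i_2},\dots$ gives $H(U_t)\le tb+E_{t-1}$. Therefore
$$(N-t+1)\eta_t\ \ge\ H(W\mid U_t)\ \ge\ N-tb-E_{t-1}.$$
In terms of $\Delta_t=t-E_t$, this reads
$$(N-t+1)\Delta_t\le(N-t)\Delta_{t-1}+tb .$$
By (5) and induction, $\Delta_s\le c_sb$.

Now take the variable $A$ for the chosen sequence. Since $(A,U_t)$ determines $W_{i_t}$,
$$\eta_t=H(A\mid U_t)-H(A\mid U_t,W_{i_t}).$$
Also $H(A\mid U_t,W_{i_t})\ge H(A\mid U_{t+1})$ for $t<s$. Summing over $t$ gives $a\ge E_s\ge s-c_sb$. ∎

**Lemma 2.** *For every $a\in[0,N]$ there is an integer $s$ with $1\le s\le\min\{N,2a+1\}$ and*
$$\frac{s-a}{c_s}\ge\frac{N-a}{2a+1}.$$

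*Proof.* Let $\ell_s$ be the line $a+c_sb=s$ in the $(a,b)$ plane. For $P\in[N]$, the lines $\ell_{P-1}$ and $\ell_P$ meet at
$$b_P=\frac1{h_P},\qquad a_P=\frac1{h_P}\sum_{j=0}^{P-1}\frac j{N-j}=N-Pb_P .$$
The number $a_P$ is an average of $0,\dots,P-1$ with increasing weights, so $P\le2a_P+1$. Hence $b_P=(N-a_P)/P\ge f(a_P)$, where $f(a)=(N-a)/(2a+1)$.

Put $(a_{N+1},b_{N+1})=(N,0)$. This point lies on $\ell_N$ and on the graph of $f$. Since $a_1=0$, there is an $s\in[N]$ with $a_s\le a\le a_{s+1}$. The line $\ell_s$ lies on or above the convex function $f$ at both endpoints of this interval, and hence at $a$. Finally, $s\le2a_s+1\le2a+1$. ∎

*Part 1.* By (1) for user 2, the headers $Q^{[s]}$ are independent of $d_1^{[s]}$. Fix a value $q^{[s]}$ of positive probability, and put $B_t=\psi_t(q^{[t]},W)$.

By independence, for every sequence $i_1,\dots,i_s$ there is a realization of the metadata and demands, of positive probability, with $Q^{[s]}=q^{[s]}$ and $d_1^t=i_t$ for all $t\le s$. Fix such a realization. The files remain uniform, and $A=Z_1^0$ becomes a function of $W$. User 1 computes its later caches from $A$ and the payloads, so $W_{i_t}$ is determined by $(A,B_1,\dots,B_t)$. Lemma 1 applies with $a=M$ and $b=R$.

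*Part 2.* Fix the metadata up to round 1, and put $B_k=Z_k^0$ for $k\le s$. Given $i_1,\dots,i_s$, let $A$ be the first payload when user $k$ demands $i_k$ for each $k\le s$. Lemma 1 applies with $a=R$ and $b=M$.

*Part 3.* Combine part 1 with Lemma 2 for $a=M$.

*Part 4.* We may assume $R<(K-1)/2$ and $R\le N$. Lemma 2 with $a=R$ gives some $s\le K$. Part 2 then yields $M\ge(N-R)/(2R+1)$, which is equivalent to $R\ge(N-M)/(2M+1)$. ∎

## Appendix B. Proof of Theorem 4: Many Users

With the metadata fixed, the first round of any scheme is a classical scheme for $K$ users. This proves the first inequality in (4).

For the second, fix $j\ge1$ and $\varepsilon>0$. Take a classical scheme with memory $M$ and load at most $R^{\rm np}_\infty(M)+\varepsilon$ for $KN^j$ virtual users. Index these users by the pairs $(k,\mathbf u)\in[K]\times\mathbb Z_N^j$, and identify $[N]$ with $\mathbb Z_N$.

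Real user $k$ draws a uniform $\mathbf u_k\in\mathbb Z_N^j$ and stores the cache of virtual user $(k,\mathbf u_k)$. In round $t\le j$, its query is $q_k^t=d_k^t-u_{k,t}$. The server runs the classical delivery in which each virtual user $(k,\mathbf u)$ demands file $q_k^t+u_t$. Thus user $k$ recovers $W_{d_k^t}$. Its queries are i.i.d. uniform for every demand sequence, so this is a $j$-round scheme in query form.

Apply Theorem 3 with $m_i=M$ for $i\ge1$. Letting $P\to\infty$ and $\varepsilon\to0$ gives $R^\star_T(M)\le R_\infty^\star(M)\le R^{\rm np}_\infty(M)$.

For the last inequality, caching a fraction $M/N$ of each file and sending the rest gives load $N-M$. With $V$ users and $M=\tau N/V>0$, the MAN load satisfies
$$\frac{V-\tau}{\tau+1}\le\frac{N-M}{M}.$$
For rational $M/N$ this applies to arbitrarily large $V$. Monotonicity in $M$ and continuity of the bound cover the remaining values.

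Item 1 follows from (4). Item 2 follows from (4) and part 3 of Theorem 2.

For item 3, write $R^\star=R_T^\star(M)$ and use part 4 of Theorem 2. If $R^\star\ge(N-M)/(2M+1)$, then $(N-M)/\max\{1,M\}\le3R^\star$. Otherwise $R^\star\ge(K-1)/2$, and Theorem 1 gives
$$N\rho_T(M)+K\ \le\ R^\star+K+1\ \le\ \Big(1+\frac{2(K+1)}{K-1}\Big)R^\star\ \le\ 7R^\star. \qquad\blacksquare$$

## Appendix C. Proof of Theorem 5: Static Caches

*Part 1.* Fix a header sequence $q^{[T]}$ of positive probability. As in Appendix A, choose for every $(i_1,\dots,i_T)\in[N]^T$ a realization of the metadata and demands with these headers in which user 1 demands $i_1,\dots,i_T$.

Define a classical scheme in which user $t$ caches $\psi_t(q^{[t]},W)$. For the demand vector $(i_1,\dots,i_T)$, the server broadcasts the string $Z_1^0$ of the chosen realization. The demand vector identifies that realization. Because the original caches are static, classical user $t$ can run the decoder that user 1 applies in round $t$.

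*Part 2.* Split each file into equal subfiles indexed by the sets $\mathcal T\subseteq[T]$ with $|\mathcal T|=\tau$. User $k$ draws independent uniform vectors $\mathbf p_k^1,\dots,\mathbf p_k^T\in\mathbb F_2^N$. For every $\mathcal S\subseteq[T]$ with $|\mathcal S|=\tau+1$, it stores
$$\sum_{t\in\mathcal S}\mathbf p_k^t\cdot W_{\mathcal S\setminus\{t\}} .$$
This takes $\binom T{\tau+1}/\binom T\tau=(T-\tau)/(\tau+1)$ files.

In round $t$, its query is $\mathbf q_k^t=\mathbf p_k^t+\mathbf e_{d_k^t}$. The server sends $W_{\mathcal T}$ for all $\mathcal T\ni t$, together with $\mathbf q_k^t\cdot W$ for every $k$. The load is $\tau N/T+K$.

For $\mathcal T\ni t$, user $k$ computes $\mathbf p_k^t\cdot W_{\mathcal T}$ directly. For $\mathcal T\not\ni t$, it uses the stored sum for $\mathcal S=\mathcal T\cup\{t\}$, whose other terms involve only subfiles that were just broadcast. It thus knows $\mathbf p_k^t\cdot W$, and hence $W_{d_k^t}$. The scheme is in query form. ∎

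## Appendix D. Proof of Theorem 6: Imperfect Privacy

### A. Lower bound

Write $d^t=d_1^t$, and consider the rounds $r+1,\dots,r+s$ for some $r\ge0$. Fix a realization of all metadata and demands, so that entropies are taken over $W$ alone. For $t$ in this window, let
$$V_t=(X^{r+1},\dots,X^{t-1},W_{d^{r+1}},\dots,W_{d^{t-1}}),$$
and define
$$\alpha_t(i)=H(W_i\mid W_1,\dots,W_{i-1},V_t),\qquad \beta_t(i)=H(W_i\mid W_1,\dots,W_{i-1},V_t,X^t).$$
We have $0\le\beta_t(i)\le\alpha_t(i)\le1$. The chain rule gives
$$\sum_i\alpha_t(i)\ge N-(t-r-1)(R+1),\qquad \sum_i\big(\alpha_t(i)-\beta_t(i)\big)\le R .$$
Hence the list
$$\Lambda_t=\{i:\alpha_t(i)-\beta_t(i)>\gamma\}$$
has at most $R/\gamma$ elements.

The pair $(V_t,X^t)$ and the cache $Z_1^r$ together determine $W_{d^t}$. Telescoping as in Lemma 1 gives
$$M\ \ge\ \sum_tH(W_{d^t}\mid V_t,X^t)\ \ge\ \sum_t\beta_t(d^t)\ \ge\ \sum_t\big(\alpha_t(d^t)-\gamma-\mathbf 1\{d^t\in\Lambda_t\}\big).$$

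Now average over the realization. The function $\alpha_t$ is determined by $(Q^{[t-1]},d^{[t-1]})$, and $d^t$ is uniform and independent of these. Therefore
$$\mathbb E\,\alpha_t(d^t)\ge1-\frac{(t-r-1)(R+1)}N .$$
With $\pi_t=\Pr(d^t\in\Lambda_t)$, we obtain
$$\frac1s\sum_{t=r+1}^{r+s}\pi_t\ \ge\ 1-\gamma-\frac Ms-\frac{(s-1)(R+1)}{2N}. \tag{6}$$

The list $\Lambda_t$ is determined by $(Q^{[t]},d^{[t-1]})$. Conditioning on whether $d^t\in\Lambda_t$ gives, in bits,
$$H(d^t\mid Q^{[t]},d^{[t-1]})\le1+\pi_t\log(R/\gamma)+(1-\pi_t)\log N .$$
For $n$ a multiple of $s$, apply this in each of the $n/s$ consecutive windows. The chain rule gives
$$I(d^{[n]};Q^{[n]})\ge\sum_{t\le n}\big(\pi_t\log(\gamma N/R)-1\big).$$
User 2 sees $Q^{[n]}$, so (6) proves part 1.

For the lower bound in part 2, fix $\gamma\in(0,1]$ and $\sigma>0$, and take $s=\lceil\sigma N/R\rceil$. Then
$$\liminf\frac{\lambda^\star}{\log(N/R)}\ge1-\gamma-\frac\theta{2\sigma}-\frac\sigma2 .$$
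Let $\gamma\to0$ and $\sigma\to\sqrt\theta$, and recall that $\lambda^\star\ge0$.

### B. Achievability

The scheme keeps keys only for files that were broadcast recently, since these keys have to be stored for the shortest time. Fix $\varepsilon\in(0,1/2)$ and integers $G\ge1$ and $j\in[0:G]$. Put
$$m=\Big\lceil\frac N{(1-2\varepsilon)RG^2}\Big\rceil,\qquad n=\Big\lfloor\frac{\varepsilon R}K\Big\rfloor .$$
Both tend to infinity. Partition the files into $G$ *classes* whose sizes differ by at most one. Partition each class into at most $N/n+1$ *groups* of at most $n$ files. Divide time into *blocks* of $mG$ rounds.

*Refresh.* During block $b$, the server broadcasts class $b\bmod G$ uncoded, at a rate of at most $(1-2\varepsilon)R+1$ files per round. As these files arrive, each user accumulates $jm$ keys, which are independent uniform binary combinations of the class. It reserves $m$ of them for each of the blocks $b+1,\dots,b+j$. The placement phase supplies the keys that blocks $1-j,\dots,0$ would have produced. Keys are discarded when the block for which they are reserved ends.

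*Delivery.* A user announces the class of its demand. If it has an unused key for this class and this block, with coefficient vector $\mathbf p$, it sends $\mathbf p+\mathbf e_d$, where $d$ is its demand, and receives the corresponding combination. Otherwise it names the group of its demand and receives the whole group. Either way it decodes its file.

*Load and memory.* The load is at most $(1-2\varepsilon)R+1+Kn$, which is at most $R$ once $\varepsilon R\ge1$. A cache holds $jm$ keys under construction and at most $mj(j+1)/2$ finished keys, for a total of $mj(j+3)/2$ files. This is eventually at most $M$, provided that
$$j=0\qquad\text{or}\qquad j(j+3)<(1-2\varepsilon)G^2\theta . \tag{7}$$

*Leakage.* Different users act independently. So the information that another user has about $d_k^{[t]}$ is exactly that contained in the queries of user $k$. The sequence of classes determines which requests use a key. Given the demands, the vectors $\mathbf p+\mathbf e_d$ are independent and uniform on their classes. Hence only the classes and the named groups leak, and
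$$\lambda\le\log G+\nu\log(N/n+1),$$
where $\nu$ is the expected fraction of requests in a block that use no key.

In each block, $j$ distinct classes have $m$ reserved keys each. A user's number of requests for any one class is binomial with mean $(1+o(1))m$. By the law of large numbers, it uses $(1-o(1))m$ of that class's keys in expectation. Thus $\nu\to1-j/G$. Since $\log(N/n+1)=\log(N/R)+O(1)$,
$$\limsup\frac{\lambda^\star}{\log(N/R)}\le1-\frac jG .$$
Finally, let $\varepsilon\to0$ and $G\to\infty$, with $j/G\to\min\{1,\sqrt\theta\}$ subject to (7). ∎
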